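\documentclass[12pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\zbox}{\mathrm{ZBox}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Bid}{\mathrm{Bid}}
\newcommand{\Price}{\mathrm{Price}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\lm}{\underline{m}}
\newcommand{\um}{\overline{m}}
\newcommand{\lgap}{\underline{g}}
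\newcommand{\ugap}{\overline{g}}
\newcommand{\Mn}{M$^\natural$}
\newcommand{\eqdf}{\triangleq}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Local Correctness of the Min-Sum Algorithm\\
for Packing and Covering Problems via Exact Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The min-sum algorithm is a message-passing heuristic for optimization over
factor graphs. When the graph has cycles, the algorithm may settle on some
variables and oscillate on the others. For packing and covering problems with
a zero-one constraint matrix, Even and Halabi proved that the outputs of the
even and odd iterations enclose every optimal solution of the linear
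programming (LP) relaxation. This does not show that a settled value is
correct, because an integral coordinate of the LP optimum may disagree with
every optimal integral solution.

We prove that the even and odd outputs enclose every optimal solution of the
\emph{integer} program. Hence, if a variable receives the same value in two
consecutive iterations, then it has this value in all optimal integral
solutions. Nothing is assumed about the graph, the tightness of the LP,
uniqueness, or the behavior of the other variables.

The result holds for a family of relaxations that ranges from the LP to the
integer program, so it contains the theorem of Even and Halabi. It also holds
for separable concave objectives and for polymatroid constraints. Among packing
constraints on zero-one variables, it holds exactly for matroids. Finally, if a
packing LP has a unique optimum, then we show that the oscillation at a
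fractional coordinate occurs however ties are broken.
\end{abstract}

\section{Introduction}

We study integer programs of two types. A \emph{packing} problem asks to
maximize $\vw^T\vx$ over the integral vectors $\mathbf 0\le\vx\le\vX$ with
$\vA\vx\le\vb$. A \emph{covering} problem asks to minimize $\vw^T\vx$ over the
same box subject to $\vA\vx\ge\vb$. Here $\vA$ is a zero-one matrix and $\vb$
is integral. Weighted matching, independent set, set packing and set cover all
have one of these forms.

The min-sum algorithm attacks such a problem by passing messages between the
rows and the columns of $\vA$. We consider its plain form, with synchronous
undamped updates that start from zero. The algorithm often fails to converge as
a whole although its output is constant on many variables. It is natural to ask
whether these constant values can be trusted.

Our main result is that they always can. Every even iteration gives a
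coordinatewise upper bound on all optimal integral packings, and every odd
iteration gives a lower bound.

\paragraph{Previous Work.}
Most analyses of min-sum in combinatorial optimization compare it with the LP
relaxation. For weighted matchings the algorithm converges if the LP optimum is
unique and integral~\cite{BSS08,BBCZ11,SMW11}. A similar result holds for
min-cost flows~\cite{GSW12}. Park and Shin~\cite{PS17} gave a general criterion
of this kind for zero-one variables that appear in at most two factors. These
convergence results do not apply to instances with an integrality gap.

In the other direction, the even and odd estimates enclose every LP optimum.
This was shown for matchings by Sanghavi, Malioutov and Willsky~\cite{SMW11},
and for independent sets by Sanghavi, Shah and Willsky~\cite{SSW09}. The
\emph{weak oscillation theorem} of Even and Halabi~\cite{EH13} extends it to
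all the packing and covering problems above. Their work is the closest to ours.

A variable on which min-sum settles therefore has the same value in every LP
optimum. To pass to the integer program in this way one needs the LP to be
\emph{persistent}, meaning that the integral coordinates of its optima extend
to an integral optimum. Persistency holds for independent sets by the theorem
of Nemhauser and Trotter~\cite{NT75}. Kimura and Nakayama~\cite{KN22} proved it
for all systems with at most two nonzero entries, each $\pm1$, per row. They
also showed that it fails once a row with three ones is allowed; see
\cite{RSWW19} for a related impossibility result. It fails even for matchings
(Example~\ref{ex:paw}).

Partial correctness is known in some other settings. For unweighted matchings,
zero-temperature message passing amounts to the leaf removal of Karp and
Sipser~\cite{KS81,ZM06}. Partial optimality guarantees also exist for different
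algorithms, such as tree-reweighted message passing on binary pairwise
models~\cite{KW05} and methods that solve a sequence of
relaxations~\cite{SSS15}. We know of no such guarantee for plain min-sum on
weighted matchings, set packing or set cover.

\paragraph{Our Results.}
We strengthen the weak oscillation theorem in four ways.
(1)~The even and odd outputs enclose every optimal \emph{integral} solution
(Theorem~\ref{thm:main}). Thus min-sum is correct on each variable on which it
settles (Corollary~\ref{cor:local}).
(2)~They also enclose the optima of every relaxation obtained by partitioning
the constraints into blocks and convexifying each block
(Theorem~\ref{thm:blocks}). The theorem of~\cite{EH13} is the case of singleton
blocks.
(3)~Both statements hold for separable concave objectives and nonincreasing
\Mn-concave factors. For packing constraints on zero-one variables this class
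cannot be enlarged (Proposition~\ref{prop:matroid}).
(4)~At a fractional coordinate, \cite{EH13} shows that min-sum either
oscillates or has several best values. If the LP optimum is unique, we show
that \emph{all} the best values oscillate (Theorem~\ref{thm:strict}).

\paragraph{Techniques.}
The proofs in~\cite{SSW09,SMW11,EH13} find an improving alternating subtree of
the computation tree. This subtree may contain many copies of one variable. It
yields an improvement of a fractional solution, but not necessarily of an
integral one.

We work in the factor graph itself. As in Lagrangean
decomposition~\cite{GK87}, each constraint receives private copies of its
variables. A copy may differ from its variable, and the difference is priced by
the min-sum messages. Odd iterations set the charge for a copy that is too
small, and even iterations set the reward for a copy that is too large. The key
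fact is that this penalty is \emph{exact}: within the bounds found so far, no
assignment of variables and copies beats the integer optimum
(Lemma~\ref{lem:exact}). The proof trades the disagreements priced in one
iteration for disagreements priced in the previous one. An optimal solution
outside the next bounds would contradict exactness.

We also use the interleaving of even and odd messages under an order-reversing
update. This device is standard; see Salez~\cite{Sal11} and, for integer
variables, Leconte, Lelarge and Massouli\'e~\cite{LLM13}. The use of graph
covers follows~\cite{VK05,RT13,EH13}. Result~(4) combines the skinny trees
of~\cite{EH13} with strict complementarity and leaf removal.

\section{Preliminaries}

\subsection{Notation and Discrete Concavity}
For $X\in\N$ let $[X]\eqdf\{0,\dots,X\}$, and let
$\zbox(\vX)\eqdf\prod_v[X_v]$. The unit vector of coordinate $v$ is $\ve_v$. We
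use $0$ as a dummy coordinate and set $\ve_0\eqdf\mathbf 0$. The neighbors of a
vertex $a$ in a graph form the set $\calN(a)$.

\begin{definition}[see~\cite{Mur03}]
A function $f$ from an integral box to $\R\cup\{-\infty\}$ is
\emph{\Mn-concave} if the following holds. Whenever $f(\vy),f(\vz)$ are finite
and $y_v<z_v$, there is $u$, with $u=0$ or $y_u>z_u$, such that
\begin{equation}\label{eq:exc}
f(\vy+\ve_v-\ve_u)+f(\vz-\ve_v+\ve_u)\ \ge\ f(\vy)+f(\vz).
\end{equation}
\end{definition}

Adding a separable concave function preserves~\eqref{eq:exc}, with the same
$u$. A concave function of $\sum_v y_v$ is \Mn-concave: take any $u$ with
$y_u>z_u$ if there is one, and $u=0$ otherwise. Another example is the function
that equals $0$ on the integral points of an integral polymatroid, for instance
on the independent sets of a matroid, and $-\infty$ elsewhere~\cite{Mur03}.

\subsection{Packing and Covering Programs}
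Let $\vA\in\{0,1\}^{m\times n}$, $\vb\in\N^m$, $\vX\in\N^n$ and $\vw\in\R^n$.
The packing and covering integer programs are
\begin{align*}
\text{PIP:}&\quad\max\{\vw^T\vx\mid\vA\vx\le\vb,\ \vx\in\zbox(\vX)\},\\
\text{CIP:}&\quad\min\{\vw^T\vx\mid\vA\vx\ge\vb,\ \vx\in\zbox(\vX)\}.
\end{align*}
Their LP relaxations allow all real vectors $\mathbf 0\le\vx\le\vX$.

\subsection{Factor Graph Representation}
\begin{definition}[packing model]\label{def:model}
A \emph{packing model} consists of a finite bipartite graph
$G=(\calV\cup\calC,E)$, a vector $\vX\in\N^{\calV}$, and the following
functions.
\begin{itemize}
\item Each variable vertex $v\in\calV$ has a concave function
$\phi_v:[X_v]\to\R$.
\item Each constraint vertex $C\in\calC$ has a nonincreasing \Mn-concave
function $\psi_C:\prod_{v\in\calN(C)}[X_v]\to\R\cup\{-\infty\}$ with
$\psi_C(\mathbf 0)$ finite.
\end{itemize}
The \emph{value} of an assignment $\vx\in\zbox(\vX)$ is
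$\val(\vx)\eqdf\sum_v\phi_v(x_v)+\sum_C\psi_C(\vx_{\calN(C)})$. The maximum
value is denoted by $\opt$, and an assignment that attains it is
\emph{optimal}.
\end{definition}

A PIP is the packing model in which $G$ is the incidence graph of $\vA$,
$\phi_v(\beta)=w_v\beta$, and $\psi_C(\vy)$ equals $0$ if $\sum_v y_v\le b_C$
and $-\infty$ otherwise.

\section{Min-Sum Algorithms for Packing and Covering}

\subsection{The Min-Sum Algorithm}
The algorithm starts with $\mu^0_{C\to v}\equiv0$. In iteration $t\ge1$ it
computes, for every edge $(v,C)$ and $\beta\in[X_v]$,
\begin{align*}
\mu^t_{v\to C}(\beta)&=\phi_v(\beta)+
 \sum_{C'\in\calN(v)\setminus\{C\}}\mu^{t-1}_{C'\to v}(\beta),\\
\mu^t_{C\to v}(\beta)&=\max_{\vz:\,z_v=\beta}\Big\{\psi_C(\vz)+
 \sum_{u\in\calN(C)\setminus\{v\}}\mu^t_{u\to C}(z_u)\Big\}.
\end{align*}
The \emph{belief} of $v$ is
$\mu^t_v\eqdf\phi_v+\sum_{C\in\calN(v)}\mu^t_{C\to v}$, and $\delta_{v,t}$ is
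its set of maximizers. The output after $t$ iterations is
\[
\hat x^t_v\eqdf\begin{cases}
\max\delta_{v,t}&\text{if $t$ is even,}\\
\min\delta_{v,t}&\text{if $t$ is odd.}
\end{cases}
\]
For a PIP this is the algorithm of~\cite{EH13}, including the rule for
ties.\footnote{The term $\phi_v$ of the belief is absent from the pseudocode
in~\cite{EH13}. It is present in the dynamic programming formula on which the
analysis there is based.}
A feasible CIP is handled by complementation, also as in~\cite{EH13}. One runs
the algorithm on the PIP with constraint vector $\vA\vX-\vb$ and outputs
$\vX-\hat\vx^t$.

\subsection{Main Results}
The following theorem is proved in
Sections~\ref{sec:dp}--\ref{sec:mainproof}.

\begin{theorem}[oscillation around the integral optima]\label{thm:main}
Let $\vx^*$ be any optimal assignment of a packing model. For every $t\ge0$ and
every $r\in\calV$:
\begin{enumerate}
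\item If $t$ is even, then $\hat x^t_r\ge x^*_r$.
\item If $t$ is odd, then $\hat x^t_r\le x^*_r$.
\end{enumerate}
\end{theorem}

\begin{corollary}[local correctness]\label{cor:local}
If $\hat x^s_r=\hat x^t_r=\beta$ for some odd $s$ and some even $t$, then
$x^*_r=\beta$ in every optimal assignment $\vx^*$.
\end{corollary}

These statements do not follow from the corresponding statements about the LP.

\begin{example}\label{ex:paw}\normalfont
Consider maximum weight matching in a triangle $\{1,2,3\}$ with edge weights
$3$, together with an edge $e=14$ of weight $1$. The unique LP optimum puts
$\frac12$ on the triangle and $0$ on $e$. Hence~\cite{EH13} gives only the
trivial bound $\hat x^t_e\ge0$ for even $t$. The unique optimal matching is
$\{14,23\}$, so Theorem~\ref{thm:main} gives $\hat x^t_e=1$ for every even $t$.
\end{example}

\paragraph{Block Relaxations.}
Let $\Pi$ be a partition of $\calC$ into blocks. A solution $\lambda$ of the
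\emph{$\Pi$-relaxation} consists of a probability distribution $\lambda_v$ on
$[X_v]$ for each $v\in\calV$, and a distribution $\lambda_Q$ for each
$Q\in\Pi$. The distribution $\lambda_Q$ is supported on the assignments
$\vz\in\zbox(\vX)$ at which all the factors in $Q$ are finite, and its
$v$-marginal must be $\lambda_v$ for every $v$. The goal is to maximize
\[
\sum_{v\in\calV}\mathbb E_{\lambda_v}[\phi_v]+
\sum_{Q\in\Pi}\sum_{C\in Q}\mathbb E_{\lambda_Q}[\psi_C].
\]
A single block gives the integer program. For a PIP, singleton blocks give the
LP relaxation. Section~\ref{sec:lifts} derives the next theorem from
Theorem~\ref{thm:main}, and shows that it contains the theorem of~\cite{EH13}.

\begin{theorem}[oscillation around all block relaxations]\label{thm:blocks}
Let $\lambda$ be an optimal solution of any $\Pi$-relaxation of a packing
model. If $\lambda_r(\beta)>0$, then $\hat x^s_r\le\beta\le\hat x^t_r$ for all
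odd $s$ and even $t$.
\end{theorem}

The next theorem is proved in Section~\ref{sec:strict}. It concerns every
element of $\delta_{r,t}$, and so does not depend on the rule for ties.

\begin{theorem}[strong oscillation]\label{thm:strict}
Suppose that the LP relaxation of a PIP has a unique optimal solution $\vx$.
For every $t\ge0$ and every $r\in\calV$:
\begin{enumerate}
\item If $t$ is even, then $\min\delta_{r,t}\ge x_r$.
\item If $t$ is odd, then $\max\delta_{r,t}\le x_r$.
\end{enumerate}
\end{theorem}

Uniqueness is needed here. For the single constraint $x_1+x_2\le1$ with unit
weights, $\delta_{1,t}=\{0,1\}$ for all $t\ge1$.

All these results transfer to covering problems by complementation, with the
parities exchanged. For instance, Theorem~\ref{thm:main} becomes the following.

\begin{corollary}[covering]
Let $\vz^*$ be an optimal solution of a CIP. The output of the min-sum
algorithm is coordinatewise at most $\vz^*$ after an even number of iterations,
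and at least $\vz^*$ after an odd number.
\end{corollary}

Appendix~\ref{app} discusses the limits of these results and the number of
iterations after which the bounds stop improving.

\section{Graph Liftings}\label{sec:lifts}

An \emph{$M$-lift} of $G$ has vertices $(a,i)$ for $a\in\calV\cup\calC$ and
$1\le i\le M$. Each edge $(v,C)$ of $G$ is replaced by a perfect matching
between the $M$ vertices over $v$ and the $M$ vertices over $C$. Giving $(a,i)$
the function of $a$ turns the lift into a packing model. By induction on $t$,
each message in the lift equals the corresponding message in $G$. Hence the
output at $(r,i)$ is $\hat x^t_r$.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}, given Theorem~\ref{thm:main}]
The solutions of the $\Pi$-relaxation form a rational polytope, and $\lambda$
is a convex combination of optimal vertices. We may therefore assume that
$\lambda$ is rational, with common denominator $M$.

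Write $\lambda_v$ as the empirical distribution of a list
$\tilde x_{v,1},\dots,\tilde x_{v,M}$. Write $\lambda_Q$ as the empirical
distribution of a list $\vz^{Q,1},\dots,\vz^{Q,M}$. The marginals agree, so
there are permutations $\sigma_{Q,v}$ with
$z^{Q,i}_v=\tilde x_{v,\sigma_{Q,v}(i)}$. Define an $M$-lift by joining $(C,i)$
to $(v,\sigma_{Q,v}(i))$ for $C\in Q$ and $v\in\calN(C)$.

Let $\tilde\vx'$ be any assignment of finite value on this lift. The empirical
distributions of the values $\tilde x'_{v,i}$ and of the vectors
$(\tilde x'_{v,\sigma_{Q,v}(i)})_{v\in\calV}$ form a solution of the
$\Pi$-relaxation with objective $\val(\tilde\vx')/M$. For
$\tilde\vx'=\tilde\vx$ this solution is $\lambda$. Hence $\tilde\vx$ is optimal
on the lift. Now apply Theorem~\ref{thm:main} to the lift, at a vertex $(r,i)$
with $\tilde x_{r,i}=\beta$.
\end{proof}

To recover the theorem of~\cite{EH13}, let $\vx$ be an optimal LP solution of a
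PIP and let $\Pi$ consist of singletons. We use systematic sampling. For a
constraint $C$, order the variables so that $\calN(C)$ comes first, and let
$s_i=x_1+\dots+x_i$. Let $\lambda_{\{C\}}$ be the law of the vector
$z_i=\lfloor s_i+\theta\rfloor-\lfloor s_{i-1}+\theta\rfloor$, where $\theta$
is uniform in $[0,1)$. This vector satisfies $C$ because $b_C$ is an integer.
Moreover, $z_i$ has mean $x_i$ and support
$\{\lfloor x_i\rfloor,\lceil x_i\rceil\}$, so its law does not depend on $C$.

The resulting $\lambda$ is optimal, since the means of any solution of the
$\Pi$-relaxation form an LP solution with the same objective.
Theorem~\ref{thm:blocks} gives $\hat x^s_r\le\lfloor x_r\rfloor$ for odd $s$
and $\hat x^t_r\ge\lceil x_r\rceil$ for even $t$. This is the weak oscillation
theorem.

\section{Proof of Main Results}

\subsection{Computation Trees and Finite Factors}\label{sec:dp}
Let $\calT_r$ be the tree whose nodes are the non-backtracking walks in $G$
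that start at $r$. The parent of a walk is obtained by deleting its last edge.
A node \emph{lies over} the last vertex of its walk and inherits the function
of that vertex. Let $\calT^{2t}_r$ be the subtree of walks of length at most
$2t$. Unrolling the updates shows that $\mu^t_r(\beta)$ is the maximum value of
an assignment of $\calT^{2t}_r$ that gives $\beta$ to the root
(see~\cite{GSW12,EH13}). Thus $\delta_{r,t}$ is the set of root values of the
optimal assignments of $\calT^{2t}_r$.

We first reduce Theorem~\ref{thm:main} to finite factors. For $K>0$ let
\[
\psi^K_C(\vy)\eqdf\max_{\mathbf 0\le\vz\le\vy}
\{\psi_C(\vz)-K\|\vy-\vz\|_1\}.
\]
For a PIP this equals $-K\max\{0,\sum_vy_v-b_C\}$, which is \Mn-concave. In
general $\psi^K_C$ is \Mn-concave because supremal convolution and restriction
to a box preserve \Mn-concavity~\cite[Chapter~6]{Mur03}. It is also finite and
nonincreasing.

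For large $K$, the function $\psi_C^K$ equals $\psi_C$ where $\psi_C$ is
finite, and is at most $\psi_C(\mathbf 0)-K$ elsewhere. The zero assignment has
finite value. So for fixed $t$ and large $K$, replacing each $\psi_C$ by
$\psi^K_C$ changes neither the optimal assignments of $G$ nor those of
$\calT^{2t}_r$. Through Section~\ref{sec:mainproof} we therefore assume that
all factors are finite and that, for some $K$,
\begin{equation}\label{eq:lip}
0\le\psi_C(\vy)-\psi_C(\vy+\ve_v)\le K
\quad\text{whenever }y_v<X_v.
\end{equation}

\subsection{Prices and Bids}
We begin with three consequences of the exchange property.

\begin{lemma}\label{lem:exchange}
Let $f$ be a finite \Mn-concave function on a box $\prod_v[X_v]$. Let
$F_v(k)\eqdf\max\{f(\vz)\mid z_v=k\}$ and $D_v(k)\eqdf F_v(k)-F_v(k-1)$. Let
$\vy$ be a point of the box.
\begin{enumerate}
\item[(a)] $D_v$ is nonincreasing.
\item[(b)] If $k=y_v+1\le X_v$ and $D_v(k)\ge0$, then there is $u\ne v$ with
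$f(\vy+\ve_v-\ve_u)\ge f(\vy)+D_v(k)$, where $u=0$ or $D_u(y_u)\le0$.
\item[(c)] If $k=y_v\ge1$ and $D_v(k)\le0$, then there is $u\ne v$ with
$f(\vy-\ve_v+\ve_u)\ge f(\vy)-D_v(k)$, where $u=0$ or $D_u(y_u+1)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply~\eqref{eq:exc} to points that attain $F_v(k-1)$ and $F_v(k+1)$. This
gives $2F_v(k)\ge F_v(k-1)+F_v(k+1)$.

(b) By (a), $f$ has a global maximizer $\vs$ with $s_v\ge k$. Among the points
that attain $F_v(k)$, let $\vz$ minimize $\|\vz-\vs\|_1$. We claim that
$z_a\ge s_a$ for all $a\ne v$. Otherwise, apply~\eqref{eq:exc} to $\vz$ and
$\vs$ at $a$. Since $\vs$ is a global maximizer, we get
$f(\vz+\ve_a-\ve_{a'})\ge f(\vz)$, where $a'=0$ or $z_{a'}>s_{a'}$. In
particular $a'\ne v$. So $\vz+\ve_a-\ve_{a'}$ attains $F_v(k)$ and is closer to
$\vs$, a contradiction.

Now apply~\eqref{eq:exc} to $\vy$ and $\vz$ at $v$. We obtain $u\neq v$ with
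\[
f(\vy+\ve_v-\ve_u)-f(\vy)\ \ge\ f(\vz)-f(\vz-\ve_v+\ve_u)\ \ge\ D_v(k).
\]
If $u\ne0$, then $y_u>z_u\ge s_u$. As $s_u$ maximizes the concave function
$F_u$, we have $D_u(y_u)\le0$.

(c) Apply (b) to the \Mn-concave function $\vz\mapsto f(\vX-\vz)$.
\end{proof}

The \emph{levels} of a variable $v$ are the integers $1\le k\le X_v$. Let
$w_v(k)\eqdf\phi_v(k)-\phi_v(k-1)$. We consider arrays indexed by an edge
$(v,C)$ and a level of $v$, and compare them entrywise. A \emph{bid array} is
nonincreasing in the level. A \emph{price array} is nondecreasing in the level
and has entries in $[0,K]$. For a price array $p$ define the bid array
\[
\Bid(p)_{v,C}(k)\eqdf w_v(k)-\sum_{C'\in\calN(v)\setminus\{C\}}p_{v,C'}(k).
\]
For a bid array $m$ define $\Price(m)_{v,C}(k)\eqdf H(k-1)-H(k)$, where
\[
H(k)\eqdf\max_{\vz:\,z_v=k}\eta(\vz),\qquad
\eta(\vz)\eqdf\psi_C(\vz)+
\sum_{u\in\calN(C)\setminus\{v\}}\ \sum_{j=1}^{z_u}m_{u,C}(j).
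\]
Let $p^t_{v,C}(k)\eqdf\mu^t_{C\to v}(k-1)-\mu^t_{C\to v}(k)$. In these terms
the algorithm reads $p^0=0$ and $p^t=\Price(\Bid(p^{t-1}))$.

\begin{lemma}\label{lem:mono}
If $m$ is a bid array, then $\Price(m)$ is a price array. If $m\le m'$ are bid
arrays, then $\Price(m)\le\Price(m')$.
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{eq:lip} and from
Lemma~\ref{lem:exchange}(a) applied to $\eta$. For the second, define $\eta'$
and $H'$ from $m'$. Let $\vy$ attain $H(k-1)$ and let $\vz$ attain $H'(k)$.
Take $u$ from~\eqref{eq:exc} for $\eta$. The function $\eta'-\eta$ is
nondecreasing and does not depend on coordinate $v$. Hence
\[
H(k-1)+H'(k)\le\eta(\vy+\ve_v-\ve_u)+\eta'(\vz-\ve_v+\ve_u)\le H(k)+H'(k-1).
\qedhere
\]
\end{proof}

It is convenient to carry both parities at once. Define lower and upper prices
and bids by $L^0\equiv0$, $U^0\equiv K$, and for $t\ge1$,
\[
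\lm^t\eqdf\Bid(U^{t-1}),\quad \um^t\eqdf\Bid(L^{t-1}),\quad
L^t\eqdf\Price(\lm^t),\quad U^t\eqdf\Price(\um^t).
\]
Then $p^t=L^t$ for even $t$ and $p^t=U^t$ for odd $t$. The map $\Bid$ reverses
the order and $\Price$ preserves it. By induction,
\begin{equation}\label{eq:nested}
L^{t-1}\le L^t\le U^t\le U^{t-1},\qquad
\lm^t\le\lm^{t+1}\le\um^{t+1}\le\um^t\qquad(t\ge1).
\end{equation}
Define the \emph{margins}
\[
\lgap^t_v(k)\eqdf w_v(k)-\sum_{C\in\calN(v)}U^t_{v,C}(k),\qquad
\ugap^t_v(k)\eqdf w_v(k)-\sum_{C\in\calN(v)}L^t_{v,C}(k).
\]
Both are nonincreasing in $k$. Let $\ell^t_v$ be the number of levels with
$\lgap^t_v(k)>0$, and let $h^t_v$ be the number of levels with
$\ugap^t_v(k)\ge0$. Put $I^t_v\eqdf\{\ell^t_v,\dots,h^t_v\}$.
By~\eqref{eq:nested} these intervals are nonempty and
$I^{t+1}_v\subseteq I^t_v$. The increments of the belief $\mu^t_v$ are
$\ugap^t_v$ for even $t$ and $\lgap^t_v$ for odd $t$. Therefore
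\begin{equation}\label{eq:output}
\hat x^t_v=h^t_v\ \text{ for even $t$},\qquad
\hat x^t_v=\ell^t_v\ \text{ for odd $t$}.
\end{equation}
We say that a vector \emph{lies in $I^t$} if each of its entries that belongs
to a variable $v$ is in $I^t_v$.

By definition, for $t\ge0$,
\begin{equation}\label{eq:margin}
\lm^{t+1}_{v,C}=\lgap^t_v+U^t_{v,C},\qquad
\um^{t+1}_{v,C}=\ugap^t_v+L^t_{v,C}.
\end{equation}
For $t\ge1$, both of these quantities lie between $\lm^t_{v,C}$ and
$\um^t_{v,C}$. Hence
\begin{align}
\um^t_{v,C}(k)\le U^t_{v,C}(k)\ &\Longrightarrow\ k>\ell^t_v\
\Longrightarrow\ \lm^t_{v,C}(k)\le U^t_{v,C}(k),\label{eq:impU}\\
\lm^t_{v,C}(k)\ge L^t_{v,C}(k)\ &\Longrightarrow\ k\le h^t_v\
\Longrightarrow\ \um^t_{v,C}(k)\ge L^t_{v,C}(k).\label{eq:impL}
\end{align}

The next lemma moves one variable of a constraint by one unit. At most one
other variable $u$ moves in response, and this move cannot take it out of
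$I^t_u$.

\begin{lemma}[unit move]\label{lem:unit}
Let $t\ge1$, let $(v,C)\in E$, and let $\vy$ be an assignment to $\calN(C)$.
\begin{enumerate}
\item[(a)] Suppose that $k=y_v+1\le X_v$ and
$U^t_{v,C}(k)\le\um^t_{v,C}(k)$. Then there is $u\ne v$, with $u=0$ or
$y_u>\ell^t_u$, such that
\[
\psi_C(\vy+\ve_v-\ve_u)-\um^t_{u,C}(y_u)\ \ge\ \psi_C(\vy)-U^t_{v,C}(k).
\]
\item[(b)] Suppose that $k=y_v\ge1$ and $\lm^t_{v,C}(k)\le L^t_{v,C}(k)$. Then
there is $u\ne v$, with $u=0$ or $y_u<h^t_u$, such that
\[
\psi_C(\vy-\ve_v+\ve_u)+\lm^t_{u,C}(y_u+1)\ \ge\ \psi_C(\vy)+L^t_{v,C}(k).
\]
\end{enumerate}
If $u=0$, the bid of $u$ is omitted.
\end{lemma}

\begin{proof}
Let $f(\vz)=\psi_C(\vz)+\sum_{a\in\calN(C)}\sum_{j\le z_a}\um^t_{a,C}(j)$. For
this function $D_a=\um^t_{a,C}-U^t_{a,C}$ for every $a\in\calN(C)$.
Lemma~\ref{lem:exchange}(b) gives the inequality in (a), after cancelling
$\um^t_{v,C}(k)$. If $u\ne0$, then $D_u(y_u)\le0$, and so $y_u>\ell^t_u$
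by~\eqref{eq:impU}. For (b), use the bids $\lm^t$ instead, so that
$D_a=\lm^t_{a,C}-L^t_{a,C}$. Then apply Lemma~\ref{lem:exchange}(c)
and~\eqref{eq:impL}.
\end{proof}

\subsection{The Messages as Exact Penalties}
A \emph{split assignment} $(\vx,\vy)$ consists of $\vx\in\zbox(\vX)$ and, for
each $C\in\calC$, an assignment $\vy^C$ to $\calN(C)$. We call $y^C_v$ the
\emph{copy} of $v$ at $C$. If a variable has value $\alpha$ and its copy has
value $\beta$, we settle the difference either by prices or by bids:
\begin{align*}
P^t_{v,C}(\alpha,\beta)&\eqdf\sum_{\alpha<k\le\beta}L^t_{v,C}(k)
 -\sum_{\beta<k\le\alpha}U^t_{v,C}(k)&&(t\ge0),\\
B^t_{v,C}(\alpha,\beta)&\eqdf\sum_{\alpha<k\le\beta}\lm^t_{v,C}(k)
 -\sum_{\beta<k\le\alpha}\um^t_{v,C}(k)&&(t\ge1).
\end{align*}
Define
\[
\val^t_P(\vx,\vy)\eqdf\sum_v\phi_v(x_v)+\sum_C\psi_C(\vy^C)
+\sum_{(v,C)\in E}P^t_{v,C}(x_v,y^C_v),
\]
and define $\val^t_B$ in the same way with $B^t$ in place of $P^t$. Both equal
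$\val(\vx)$ when every copy agrees with its variable.

For $t\ge1$, call a pair $(\alpha,\beta)$ \emph{$t$-admissible} at $(v,C)$ if
\[
U^t_{v,C}(k)\le\um^t_{v,C}(k)\ \text{ for }\beta<k\le\alpha,
\qquad
\lm^t_{v,C}(k)\le L^t_{v,C}(k)\ \text{ for }\alpha<k\le\beta.
\]
The next two lemmas run the two halves of an iteration backwards.

\begin{lemma}[variable step]\label{lem:var}
Let $t\ge0$ and $v\in\calV$. Fix $\beta_C\in[X_v]$ for $C\in\calN(v)$, and let
$\Gamma(\alpha)\eqdf\phi_v(\alpha)+\sum_CP^t_{v,C}(\alpha,\beta_C)$ for
$\alpha\in[X_v]$.
\begin{enumerate}
\item[(a)] $\Gamma$ has a maximizer $\alpha^*\in I^t_v$ such that, if $t\ge1$,
every pair $(\alpha^*,\beta_C)$ is $t$-admissible.
\item[(b)] Every $\alpha\in I^t_v$ satisfies
$\phi_v(\alpha)+\sum_CB^{t+1}_{v,C}(\alpha,\beta_C)\le\Gamma(\alpha^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $v$. For a level $k$ let
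$J_k\eqdf\{C\in\calN(v)\mid\beta_C\ge k\}$ and
\[
\on(k)\eqdf w(k)-\sum_{C\notin J_k}U^t_C(k),\qquad
\off(k)\eqdf\sum_{C\in J_k}L^t_C(k).
\]
Grouping the terms by level gives
$\Gamma(\alpha)=\phi(0)+\sum_{k\le\alpha}\on(k)+\sum_{k>\alpha}\off(k)$.

(a) Let $d(k)\eqdf\on(k)-\off(k)$. In $d(k)$, constraint $C$ subtracts
$L^t_C(k)$ if $k\le\beta_C$ and $U^t_C(k)$ if $k>\beta_C$. This amount is
nondecreasing in $k$, because $L^t\le U^t$ are price arrays. So $d$ is
nonincreasing, and $\lgap^t\le d\le\ugap^t$. Let $\alpha^*$ be the number of
levels with $d(k)>0$. Then $\alpha^*\in I^t$, and
\begin{equation}\label{eq:gamma}
\max\Gamma=\Gamma(\alpha^*)=\phi(0)+\sum_k\max\{\on(k),\off(k)\}.
\end{equation}
If $\beta_C<k\le\alpha^*$, then $0<d(k)\le\um^{t+1}_C(k)-U^t_C(k)$. If
$\alpha^*<k\le\beta_C$, then $0\ge d(k)\ge\lm^{t+1}_C(k)-L^t_C(k)$. For
$t\ge1$, admissibility now follows from~\eqref{eq:nested}.

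(b) Group the left-hand side by level too. By~\eqref{eq:gamma} it suffices to
bound the term of level $k$ by $\on(k)$ or by $\off(k)$. We
use~\eqref{eq:margin}.

If $k\le\alpha$, then $\ugap^t(k)\ge0$, and the term is
$w(k)-\sum_{C\notin J_k}\big(\ugap^t(k)+L^t_C(k)\big)$. If $J_k=\calN(v)$, it
equals $\on(k)$. Otherwise it is at most
$w(k)-\ugap^t(k)-\sum_{C\notin J_k}L^t_C(k)=\off(k)$.

If $k>\alpha$, then $\lgap^t(k)\le0$, and the term is
$\sum_{C\in J_k}\big(\lgap^t(k)+U^t_C(k)\big)$. If $J_k=\emptyset$, it equals
$\off(k)$. Otherwise it is at most
$\lgap^t(k)+\sum_{C\in J_k}U^t_C(k)=\on(k)$.
\end{proof}

\begin{lemma}[constraint step]\label{lem:con}
Let $t\ge1$ and $C\in\calC$. Let $\vx,\vy$ be assignments to $\calN(C)$ that
lie in $I^t$, such that every pair $(x_v,y_v)$ is $t$-admissible. Then there is
an assignment $\vz$ to $\calN(C)$ that lies in $I^t$ and satisfies
\[
\psi_C(\vz)+\sum_vB^t_{v,C}(x_v,z_v)\ \ge\
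\psi_C(\vy)+\sum_vP^t_{v,C}(x_v,y_v).
\]
\end{lemma}

\begin{proof}
We drop the indices $t$ and $C$. For $\vq$ in $I$ let
\[
\Lambda(\vq)\eqdf\max_{\vz\text{ in }I}
\Big\{\psi(\vz)+\sum_vB_v(q_v,z_v)\Big\}.
\]
Clearly $\Lambda(\vy)\ge\psi(\vy)$. Move $\vq$ from $\vy$ to $\vx$ by unit
steps, each of which brings it closer to $\vx$. We show that a step that raises
$q_v$ from $k-1$ to $k$ changes $\Lambda$ by at least $-U_v(k)$, and that a
step that lowers $q_v$ from $k$ to $k-1$ changes it by at least $L_v(k)$.
Summing over the steps proves the lemma.

In both cases $\ell_v<k\le h_v$. Let $\vz$ attain $\Lambda(\vq)$ before the
step. The difference $B_u(q_u,j)-B_u(q_u,j-1)$ equals $\lm_u(j)$ or $\um_u(j)$,
so
\begin{equation}\label{eq:Bdiff}
\lm_u(j)\le B_u(q_u,j)-B_u(q_u,j-1)\le\um_u(j).
\end{equation}

\emph{Raising $q_v$.} If $z_v\ge k$, keep $\vz$. The objective changes by
$-\lm_v(k)$, which is at least $-U_v(k)$ by~\eqref{eq:impU}.

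Otherwise let $j\eqdf z_v+1\le k$. Admissibility gives
$U_v(j)\le U_v(k)\le\um_v(k)\le\um_v(j)$. Replace $\vz$ by the vector
$\vz+\ve_v-\ve_u$ of Lemma~\ref{lem:unit}(a), which lies in $I$. The term of
$v$ changes by
\[
B_v(k,j)-B_v(k-1,j-1)=\um_v(j)-\um_v(k)\ge0.
\]
By~\eqref{eq:Bdiff} and Lemma~\ref{lem:unit}(a), the sum of $\psi$ and the term
of $u$ changes by at least $-U_v(j)\ge-U_v(k)$.

\emph{Lowering $q_v$.} If $z_v<k$, keep $\vz$. The objective changes by
$\um_v(k)$, which is at least $L_v(k)$ by~\eqref{eq:impL}.

Otherwise let $j\eqdf z_v\ge k$. Admissibility gives
$\lm_v(j)\le\lm_v(k)\le L_v(k)\le L_v(j)$. Replace $\vz$ by the vector
$\vz-\ve_v+\ve_u$ of Lemma~\ref{lem:unit}(b), which lies in $I$. The term of
$v$ changes by
\[
B_v(k-1,j-1)-B_v(k,j)=\lm_v(k)-\lm_v(j)\ge0.
\]
By~\eqref{eq:Bdiff} and Lemma~\ref{lem:unit}(b), the sum of $\psi$ and the term
of $u$ changes by at least $L_v(j)\ge L_v(k)$.
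\end{proof}

\begin{lemma}[exactness]\label{lem:exact}
Let $t\ge0$. Every split assignment $(\vx,\vy)$ that lies in $I^t$ satisfies
\[
\text{\rm(i)}\ \ \val^t_P(\vx,\vy)\le\opt,\qquad
\text{\rm(ii)}\ \ \val^{t+1}_B(\vx,\vy)\le\opt.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:lip},
$\psi_C(\vy^C)-K\sum_v\max\{0,x_v-y^C_v\}\le\psi_C(\vx_{\calN(C)})$. Hence
$\val^0_P(\vx,\vy)\le\val(\vx)\le\opt$. This is (i) for $t=0$.

Next, (i) for $t$ implies (ii) for $t$. Indeed, Lemma~\ref{lem:var}, applied at
each variable, gives $\vx'$ in $I^t$ with
$\val^{t+1}_B(\vx,\vy)\le\val^t_P(\vx',\vy)$.

Finally, (ii) for $t-1$ implies (i) for $t$. Let $(\vx,\vy)$ lie in $I^t$.
Lemma~\ref{lem:var}(a), applied at each variable, gives $\vx'$ in $I^t$ with
$\val^t_P(\vx,\vy)\le\val^t_P(\vx',\vy)$ and with all pairs $(x'_v,y^C_v)$
$t$-admissible. Lemma~\ref{lem:con}, applied at each constraint, gives copies
$\vz$ in $I^t$ with $\val^t_P(\vx',\vy)\le\val^t_B(\vx',\vz)$. The last value
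is at most $\opt$, because $I^t_v\subseteq I^{t-1}_v$ for every $v$.
\end{proof}

\subsection{Oscillation around the Integral Optima -- Proof of
Theorem~\ref{thm:main}}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:output} it suffices to show that $\vx^*$ lies in $I^t$ for every
$t$. We use induction on $t$.

If $x^*_r<\ell^0_r$, then $w_r(x^*_r+1)>K\,|\calN(r)|$, and by~\eqref{eq:lip}
raising $x^*_r$ increases the value. If $x^*_r>h^0_r$, then $w_r(x^*_r)<0$, and
lowering $x^*_r$ increases the value. So $\vx^*$ lies in $I^0$. Now let
$t\ge1$, and assume that $\vx^*$ lies in $I^{t-1}$.

Suppose that $k\eqdf x^*_r+1\le\ell^t_r$. By~\eqref{eq:impU},
$U^t_{r,C}(k)<\um^t_{r,C}(k)$ for every $C\in\calN(r)$. Let
$\vx\eqdf\vx^*+\ve_r$. For $C\in\calN(r)$ let
$\vy^C\eqdf\vx^*_{\calN(C)}+\ve_r-\ve_{u}$, where $u=u(C)$ is given by
Lemma~\ref{lem:unit}(a). For the other constraints let
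$\vy^C\eqdf\vx^*_{\calN(C)}$. This split assignment lies in $I^{t-1}$, because
$k\le\ell^t_r\le h^{t-1}_r$ and, for $u=u(C)\ne0$,
$x^*_u-1\ge\ell^t_u\ge\ell^{t-1}_u$.

The only copy at $C\in\calN(r)$ that can disagree with its variable is that of
$u=u(C)$. It contributes $B^t_{u,C}(x^*_u,x^*_u-1)=-\um^t_{u,C}(x^*_u)$.
Summing the inequalities of Lemma~\ref{lem:unit}(a) gives
\[
\val^t_B(\vx,\vy)\ \ge\ \opt+w_r(k)-\sum_{C\in\calN(r)}U^t_{r,C}(k)
\ =\ \opt+\lgap^t_r(k)\ >\ \opt.
\]
This contradicts Lemma~\ref{lem:exact}(ii) for $t-1$.

Suppose next that $k\eqdf x^*_r>h^t_r$. By~\eqref{eq:impL},
$\lm^t_{r,C}(k)<L^t_{r,C}(k)$ for every $C\in\calN(r)$. Let
$\vx\eqdf\vx^*-\ve_r$. For $C\in\calN(r)$ let
$\vy^C\eqdf\vx^*_{\calN(C)}-\ve_r+\ve_u$, with $u=u(C)$ from
Lemma~\ref{lem:unit}(b), and let all other copies agree with $\vx^*$. Again the
split assignment lies in $I^{t-1}$, because $k-1\ge h^t_r\ge\ell^{t-1}_r$ and
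$x^*_u+1\le h^t_u\le h^{t-1}_u$. The copy of $u$ at $C$ contributes
$\lm^t_{u,C}(x^*_u+1)$. Hence
\[
\val^t_B(\vx,\vy)\ \ge\ \opt-w_r(k)+\sum_{C\in\calN(r)}L^t_{r,C}(k)
\ =\ \opt-\ugap^t_r(k)\ >\ \opt,
\]
which is the same contradiction. Thus $x^*_r\in I^t_r$ for every $r$.
\end{proof}

\subsection{Strong Oscillation -- Proof of
Theorem~\ref{thm:strict}}\label{sec:strict}
We return to a PIP with its original hard constraints. The next lemma is a leaf
removal argument. It is a relative of the fact that an eigenvalue of the
universal cover of a finite graph is an eigenvalue of the graph~\cite{BGM22}.

\begin{lemma}\label{lem:peel}
Let $\calV'\subseteq\calV$ and $\calC'\subseteq\calC$. Let $S$ be a finite
nonempty set of nodes of $\calT_r$ that lie over $\calV'$. Suppose that no node
over $\calC'$ has exactly one neighbor in $S$. Then the submatrix of $\vA$ with
rows $\calC'$ and columns $\calV'$ has linearly dependent columns.
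\end{lemma}

\begin{proof}
We use induction on $|\calV'|$. Take a deepest node $a\in S$, and let $a$ lie
over $v$. Each child of $a$ has exactly one neighbor in $S$, so it does not lie
over $\calC'$. Hence $v$ has at most one neighbor in $\calC'$. If it has none,
its column is zero and we are done.

Otherwise the parent of $a$ lies over this neighbor $C$. The parent has a
second neighbor in $S$, and that neighbor does not lie over $v$. Delete $v$
from $\calV'$, delete $C$ from $\calC'$, and delete the nodes over $v$ from
$S$. The hypotheses still hold, so the smaller submatrix has a nonzero kernel
vector. In the larger submatrix, column $v$ is the unit vector of row $C$. The
kernel vector therefore extends to the larger submatrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Call a row \emph{tight} if $\vx$ satisfies it with equality, and call a
variable \emph{free} if $0<x_v<X_v$. Every solvable LP has a strictly
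complementary pair of primal and dual optima~\cite{GT56}. Since the primal
optimum is unique, we can write
\begin{equation}\label{eq:dual}
w_v=c^+_v-c^-_v+\sum_{C\in\calN(v)}\pi_C,
\qquad c^+_v,\,c^-_v,\,\pi_C\ge0,
\end{equation}
where $\pi_C>0$ iff $C$ is tight, $c^+_v>0$ iff $x_v=X_v$, and $c^-_v>0$ iff
$x_v=0$. Nodes of $\calT_r$ inherit these numbers and the entries of $\vx$.

Suppose that the theorem fails. Then $\calT^{2t}_r$ has an optimal assignment
$\vz$ whose root value is less than $x_r$ (if $t$ is even) or greater than
$x_r$ (if $t$ is odd). Call a variable node at distance $2i$ from the root an
\emph{up} node if $t-i$ is even, and a \emph{down} node otherwise. The variable
nodes at distance $2t$ are up nodes. So all children and grandchildren of a
down node of $\calT^{2t}_r$ belong to $\calT^{2t}_r$.

We grow a set $S$ of variable nodes, starting from the root, so that $z_a<x_a$
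at its up nodes and $z_a>x_a$ at its down nodes. For each $a\in S$ and each
child $q$ of $a$ in $\calT^{2t}_r$, do the following.
\begin{itemize}
\item If $a$ is up and $\vz$ satisfies $q$ with equality, add one child $a'$ of
$q$ with $z_{a'}>x_{a'}$.
\item If $a$ is down and $q$ is tight, add one child $a'$ of $q$ with
$z_{a'}<x_{a'}$.
\end{itemize}
Such a child exists because both $\vx$ and $\vz$ satisfy $q$.

A constraint node of $\calT_r$ adjacent to $S$ is of one of two kinds. It is
\emph{paired} if it has one up and one down neighbor in $S$. It is
\emph{unpaired} if its parent is its only neighbor in $S$. An unpaired child of
a down node is not tight. An unpaired child of an up node either lies outside
$\calT^{2t}_r$ or has slack at least $1$ under $\vz$.

Add $1$ to $\vz$ at the up nodes of $S$ and subtract $1$ at its down nodes. The
result is a feasible assignment of $\calT^{2t}_r$. Up nodes of $S$ have
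$x_a>0$, so $c^-_a=0$. Down nodes of $S$ have $x_a<X_a$, so $c^+_a=0$.
In~\eqref{eq:dual} the terms of the paired nodes cancel, and the value changes
by
\[
\sum_{a\in S\text{ up}}c^+_a\ +\sum_{a\in S\text{ down}}c^-_a\ +
\sum_{\substack{q\text{ unpaired}\\ \text{with an up parent}}}\pi_q .
\]
Each term is nonnegative and $\vz$ is optimal, so each term is zero. Thus $S$
lies over free variables, and no unpaired node is tight.

By Lemma~\ref{lem:peel}, there is a nonzero vector $\mathbf d$, supported on
the free variables, such that $\vA\mathbf d$ vanishes on the tight rows. Both
$\vx\pm\varepsilon\mathbf d$ are feasible for small $\varepsilon>0$, and one of
them is at least as good as $\vx$. This contradicts uniqueness.
\end{proof}

\appendix
\section{On Tightness and Stabilization of the Bounds}\label{app}

\paragraph{The Class of Constraints.}
Theorem~\ref{thm:main} covers every system of matroid constraints on zero-one
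variables. No other downward-closed constraint on such variables can be
admitted. For example, the row $2x_1+x_2+x_3\le2$ cannot.

\begin{proposition}\label{prop:matroid}
Let $\calF$ be a nonempty downward-closed family of subsets of a finite set,
and suppose that $\calF$ is not a matroid. Then the conclusion of
Theorem~\ref{thm:main} fails for some linear objective under the constraint
$\calF$ and one row of the form $x_a+x_{a'}\le1$.
\end{proposition}

\begin{proof}
A nonempty downward-closed family is a matroid if the augmentation axiom holds
for all members $I,J$ with $|I\setminus J|=1$ and
$|J\setminus I|=2$~\cite[Chapter~39]{Sch03}. So there are a set $Y$ and
distinct $u,v,a\notin Y$ such that $Y\cup\{u\}$ and $Y\cup\{v,a\}$ belong to
$\calF$, while $Y\cup\{u,v\}$ and $Y\cup\{u,a\}$ do not.

Add a new variable $a'$ and the row $x_a+x_{a'}\le1$. Give weight $20$ to the
elements of $Y$, weight $3$ to $u$ and $a'$, weight $2$ to $v$ and $a$, and
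weight $-1$ to all other elements. The unique optimum is $Y\cup\{u,a'\}$, so
$x^*_v=0$. The tree $\calT^2_v$ contains only the constraint $\calF$, and its
unique optimum is $Y\cup\{v,a\}$. Hence $\hat x^1_v=1>x^*_v$.
\end{proof}

\paragraph{The Rule for Ties.}
Theorem~\ref{thm:strict} has no analogue for a unique integral optimum.
Consider Example~\ref{ex:paw}, where $p^t_{ij,i}$ is the price that vertex $i$
sends to edge $ij$. Let
$(\alpha_t,\beta_t,\gamma_t)=(p^t_{12,1},\,p^t_{23,2},\,p^t_{12,2})$. By
symmetry,
\[
\alpha_t=\max\{1,3-\gamma_{t-1}\},\quad\beta_t=3-\alpha_{t-1},\quad
\gamma_t=3-\beta_{t-1},\quad p^t_{14,1}=3-\gamma_{t-1},\quad p^t_{14,4}=0.
\]
The triples for $t=0,\dots,5$ are $(0,0,0)$, $(3,3,3)$, $(1,0,0)$, $(3,2,3)$,
$(1,0,1)$ and $(2,2,3)$. From $t=6$ on they alternate between $(1,1,1)$ and
$(2,2,2)$. So $\delta_{e,t}=\{0,1\}$ for all even $t\ge8$, although $e$ belongs
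to the unique optimal matching. Thus Theorem~\ref{thm:main} needs the maximum
of $\delta_{e,t}$.

A small change shows that Corollary~\ref{cor:local} can apply next to a
fractional part of the LP optimum. Add an edge $25$ of weight $\frac12$. Then
$p^2_{13,1}\ge1$, $p^3_{23,3}\le2$ and $p^4_{25,2}\ge1$, so
$\hat x^1_{25}=\hat x^4_{25}=0$. The LP assigns $0$ to both pendant edges.
Min-sum settles only on the one for which this value is correct.

\paragraph{The Number of Iterations.}
The bounds of Theorem~\ref{thm:main} reach their final values in
pseudo-polynomial time, whether or not the algorithm converges.

\begin{proposition}
Consider a PIP with integral weights. Let $K\eqdf1+\max\{0,\max_vw_v\}$ and
$N\eqdf\sum_v|\calN(v)|\,X_v$. Then $\hat\vx^{t+2}=\hat\vx^t$ for all
$t\ge2KN$.
\end{proposition}

\begin{proof}
Use the factors $\psi^K_C$ of Section~\ref{sec:dp}. If an assignment of a
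computation tree violates a row, then decrementing a positive variable of this
row increases its value. So this $K$ leaves all the sets $\delta_{r,t}$
unchanged. By~\eqref{eq:nested}, $p^0\le p^2\le p^4\le\cdots$, and each of
these arrays has $N$ integral entries in $[0,K]$. Hence $p^{2j}=p^{2j+2}$ for
some $j\le KN$, and then $p^{t+2}=p^t$ for all $t\ge2j$.
\end{proof}

\end{document}
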